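\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Concentration of the restricted norm of Saito-Kurokawa lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Young conjectured that the normalized $L^2$ mass of a Saito-Kurokawa lift along $\mh\times\mh$ tends to $2$. We prove this unconditionally, with a power saving, for all but $O(k^{1/3+\eps})$ of the roughly $k/6$ Hecke eigenforms in each weight. For the harmonically weighted norm we find the order of the variance, up to a factor $k^\eps$, over intervals of $k^{1/3}$ weights.
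\end{abstract}
\maketitle

\section{Introduction}
\subsection{The restricted norm}
Let $\Gamma=SL_2(\mz)$, and let $B_\ell$ be the set of normalized Hecke cusp forms of weight $\ell$ for $\Gamma$. Throughout, $k$ is odd. Each $f\in B_{2k}$ has a Saito-Kurokawa lift $F_f(\tau,z,\tau')$, a Siegel cusp form of weight $k+1$ for $Sp_4(\mz)$. Liu and Young \cite{LY} measured its mass along $z=0$ by
\[
N(F_f)=\frac{v_1^{-2}\langle F_f|_{z=0},F_f|_{z=0}\rangle}{v_2^{-1}\langle F_f,F_f\rangle},
\]
where $v_1=\pi/3$ and $v_2=\pi^3/270$ are the covolumes of $\Gamma$ and $Sp_4(\mz)$. From Ichino's period formula \cite{Ic} they obtained \cite[Theorem 1.4]{LY}
\begin{equation}\label{eq:N}
N(F_f)=\frac{4}{5L(\frac32,f)}\sum_{g\in B_{k+1}}p_f(g)L(1,\sym g),\qquad
p_f(g):=\frac{\pi^2L(\frac12,\sym g\otimes f)}{kL(1,\sym f)L(1,\sym g)}\ge0 .
\end{equation}
They conjectured that $N(F_f)\to2$ as $k\to\infty$. Their main theorem says that the mean of $N(F_f)$ over $f\in B_{2k}$ and $k\asymp K$ tends to $2$. Blomer, Khan and Young \cite[Theorem 1.6]{BKY} removed the average over $k$, showing that
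\begin{equation}\label{eq:BKY}
\frac1{|B_{2k}|}\sum_{f\in B_{2k}}N(F_f)=2+O(k^{-\eta})
\end{equation}
for some $\eta>0$. Anamby and Das \cite{AD} amplified this to get $N(F_f)\ll k^{1-1/210+\eps}$. These first moments do not show that even one form has $N(F_f)$ close to $2$.

\subsection{The norm of individual forms}
We prove the conjecture outside a small exceptional set.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $\delta>0$ with the following property. Let $\mathcal X$ be the set of pairs $(k,f)$ with $k$ odd, $|k-K|\le K^{1/3}$, $f\in B_{2k}$ and $|N(F_f)-2|>K^{-\delta}$. Then
\[
\sum_{(k,f)\in\mathcal X}\big(1+N(F_f)^2\big)\ll_\eps K^{1/3+\eps}.
\]
In particular, for every odd $k$ we have $N(F_f)=2+O(k^{-\delta})$ for all but $O(k^{1/3+\eps})$ forms $f\in B_{2k}$.
\end{theorem}

In the family of $\asymp K^2$ forms considered in \cite{LY} there are therefore $O(K^{1+\eps})$ exceptions. Dropping all but one term gives $N(F_f)\ll k^{1/6+\eps}$. We can also put absolute values inside \eqref{eq:BKY} and pass to higher moments.

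\begin{corollary}
For each fixed $0<p<6$ there is an $\eta>0$ such that
\[
\frac1{|B_{2k}|}\sum_{f\in B_{2k}}|N(F_f)-2|^p\ll k^{-\eta}.
\]
\end{corollary}
\begin{proof}
Take $K=k$. The forms outside $\mathcal X$ contribute $O(k^{1-p\delta})$ to the sum, and those in $\mathcal X$ contribute $O(k^{(1/3+\eps)\max(1,p/2)})$.
\end{proof}

We do not prove the full conjecture, since we cannot show that $\mathcal X$ is empty.

\subsection{Harmonic weights}
Theorem \ref{thm:main} comes from a variance bound. With Hecke eigenvalues normalized so that $|\lambda(n)|\le d(n)$, put
\[
M_f(r)=\sum_{g\in B_{k+1}}p_f(g)\lambda_g(r^2),\qquad
\varrho_f(r)=\sum_{ab=r}\frac{\lambda_f(a)}{\sqrt a}\,\frac{\mu^2(b)}{b}.
\]

\begin{theorem}\label{thm:variance}
There is an absolute constant $C$ such that for all $r\ge1$,
\[
\sum_{\substack{|k-K|\le K^{1/3}\\ k\text{ odd}}}\ \sum_{f\in B_{2k}}|M_f(r)-\varrho_f(r)|^2\ll_\eps r^CK^{1/3+\eps}.
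\]
\end{theorem}

This is square-root cancellation in the sum over $g$. The next result shows that it is best possible for $r=1$.

\begin{theorem}\label{thm:trace}
For odd $k$ we have
\[
\sum_{f\in B_{2k}}\big(M_f(1)-1\big)=\frac{\zeta(1/2)}{2\sqrt\pi}\sqrt k+O(1).
\]
\end{theorem}

The harmonic norm of \cite[Theorem 6.1]{LY} is $N^*(F_f)=\frac45M_f(1)$. So the exponent in the error term $O(K^{3/2+\eps})$ of that theorem cannot be lowered. By Cauchy's inequality, our two theorems give, for large $K$ and $K^{1/3}\le H\le K$,
\[
H\ll\sum_{\substack{K\le k\le K+H\\ k\text{ odd}}}\ \sum_{f\in B_{2k}}\big|N^*(F_f)-\tfrac45\big|^2\ll HK^\eps .
\]

\subsection{Sketch of proof of Theorem \ref{thm:variance}}
Take $r=1$. Then $M_f(1)$ is the squared norm of the product of a theta function and the half-integral weight form attached to $f$. The squared modulus of a theta function has no cuspidal part, a fact developed and exploited by Nelson \cite{Ne}. The norm therefore unfolds, and roughly
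\[
M_f(1)\approx\frac12+\frac{1}{kL(1,\sym f)}\sum_{D\ll k}L(\tfrac12,f\otimes\chi_{-D})W(D/k).
\]
This short first moment is the obstacle that Lester and Radziwi\l\l\ \cite{LR} overcame under GRH in their work on mass equidistribution. The two functional equations of the associated double Dirichlet series (compare \cite{BFH}) extract a main term and leave sums like
\[
k^{-1/2}\sum_{n\asymp N}\sum_{d\asymp Q}\frac{\lambda_f(n)}{\sqrt{nd}}\leg nd,\qquad Q^2\le N\le k^2 .
\]
We must show that the double sum is $O(k^\eps)$ in mean square over $k^{4/3}$ forms. The large sieve alone loses $k^{2/3}$.

We write the double sum as the integral of a vector in the representation generated by $f$ against a product $E_1E_2$ of incomplete metaplectic Eisenstein series. The same product serves for all $k$ within $K^{1/3}$ of $K$. Bessel's inequality then reduces the problem to $L^4$ bounds for $E_1$ and $E_2$. These follow from biorthogonality for the parabola, as in \cite{Fe}.

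Bounding triple products by Bessel's inequality and $L^4$ norms is an idea of Bernstein and Reznikov \cite{BR}, and our vectors are microlocalized in the spirit of \cite{NV}. For triple products with two fixed cusp forms of integral weight, windows of length $K^{1/3}$ were reached by other arguments in \cite{Su,BJN,A+}.

\section{Useful formulas}
\subsection{Jacobi forms}
We use \cite{EZ} as a general reference. Put $\kappa=k+\frac12$, $\tau=u+iv$ and $d\mu=v^{-2}du\,dv$. The first Fourier-Jacobi coefficient of $F_f$ is
\[
\phi(\tau,z)=\sum_{n,\rho}c(4n-\rho^2)e(n\tau+\rho z).
\]
The $m$-th one is $\phi|V_m$, whose $(n,\rho)$ coefficient is $\sum_{a|(n,\rho,m)}a^kc((4nm-\rho^2)/a^2)$. Any Jacobi form of weight $k+1$ and index $m$ can be written as $\sum_{\rho}h_\rho(\tau)e(\rho^2\tau/4m+\rho z)$, with components $h_\rho$ depending only on $\pm\rho \bmod 2m$. We scale $\phi$ so that the $c(D)$ are real and
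\[
\int_{\Gamma\backslash\mh}(|h_0|^2+|h_1|^2)v^\kappa d\mu=1,\qquad\text{and write}\qquad
c(D)=\Big(\frac{\pi^\kappa D^{\kappa-1}}{\Gamma(\kappa)}\Big)^{1/2}b(D).
\]
Comparing residues of Rankin-Selberg integrals shows that $h=\sum c(D)e(D\tau)$ has $\langle h,h\rangle:=\frac16\int_{\Gamma_0(4)\backslash\mh}|h|^2v^\kappa d\mu=4^{-\kappa}$.

By \cite[Lemma 1.1, Theorem 2.1]{Ic} we have $F_f|_{z=0}=\sum_gc_g\,g(\tau)g(\tau')$, where
\[
8(2\pi)^{-3k-1}\Gamma(2k)\Gamma(k)L(\tfrac12,\sym g\otimes f)=2^{k+1}\frac{\langle f,f\rangle}{\langle h,h\rangle}|c_g|^2\langle g,g\rangle^2 .
\]
Inserting $\langle f,f\rangle=\frac2\pi(4\pi)^{-2k}\Gamma(2k)L(1,\sym f)$ and its analogue for $g$ gives
\begin{equation}\label{eq:ichino}
\phi(\tau,0)=\sum_gc_g\,g(\tau),\qquad |c_g|^2\langle g,g\rangle=p_f(g).
\end{equation}
Let $-D_0<0$ be a fundamental discriminant. In our normalization, the Kohnen-Zagier formula \cite{KZ} and the Shimura correspondence read
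\begin{equation}\label{eq:KZ}
b(D_0)^2=\frac{\pi L(\frac12,f\otimes\chi_{-D_0})}{2L(1,\sym f)},\qquad b(D_0m^2)=b(D_0)U(m),
\end{equation}
where $U$ is the multiplicative function $U(m)=\sum_{l|m}\mu(l)\chi_{-D_0}(l)l^{-1/2}\lambda_f(m/l)$.

\subsection{Gauss sums}
For odd $d>0$ let $\epsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod 4$, and put
\[
G_d(n)=\overline{\epsilon_d}\sum_{x\bmod d}\leg xd e(nx/d).
\]
By \cite[Lemma 2.3]{So} this is multiplicative in $d$, and if $p^\alpha\|n$ then
\begin{equation}\label{eq:gauss}
G_{p^\beta}(n)=\begin{cases}\varphi(p^\beta),&\beta\le\alpha,\ \beta\text{ even},\\
-p^\alpha,&\beta=\alpha+1\text{ even},\\
\leg{np^{-\alpha}}{p}p^{\alpha+1/2},&\beta=\alpha+1\text{ odd},\\
0,&\text{otherwise}.\end{cases}
\end{equation}
We need the Dirichlet series in each of the two variables.

\begin{lemma}\label{lem:nseries}
Let $\Delta$ be a fundamental discriminant or $1$. Let $d=d_0m^2$ be coprime to $2\Delta$, with $d_0$ squarefree, and suppose $-D_0:=\leg{-1}{d}\Delta d_0<0$. Put
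\[
\mathcal L(s,d)=d^{-1/2}\sum_{n\ge1}\lambda_f(n)\chi_\Delta(n)G_d(n)n^{-s}.
\]
Then $(d|\Delta|/2\pi)^s\Gamma(s+k-\frac12)\mathcal L(s,d)$ is entire and invariant under $s\to1-s$, and
\[
\sum_{l|m}\mathcal L(\tfrac12,d/l^2)=L(\tfrac12,f\otimes\chi_{-D_0})U(m)^2 .
\]
\end{lemma}
\begin{proof}
Write $\chi=\chi_{-D_0}$, and $\lambda_j=\lambda_f(p^j)$. We compute the Euler factors from \eqref{eq:gauss} and the identity $(1-\lambda_1X+X^2)\sum_{j\ge a}\lambda_jX^j=\lambda_aX^a-\lambda_{a-1}X^{a+1}$. This gives
\[
\mathcal L(s,d)=L(s,f\otimes\chi)\,m^{1-2s}\prod_{p^a\|m}\Big(\lambda_{2a}-\chi(p)(p^{-s}+p^{s-1})\lambda_{2a-1}+\frac{\chi(p)^2}{p}\lambda_{2a-2}\Big).
\]
The root number of $f\otimes\chi$ is $(-1)^k\chi(-1)=1$, which proves the first claim. At $s=\frac12$ the factor at $p$ equals $U(p^a)^2-U(p^{a-1})^2$ by the Hecke relations, which proves the second.
\end{proof}

\begin{lemma}\label{lem:dseries}
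Let $8|q$, let $(n,q)=1$, and let $\psi$ be a character modulo $q$. The series
\[
\mathcal D_n(w,\psi)=L(2w,\psi^2)\sum_{d}\psi(d)G_d(n)d^{-1/2-w}
\]
is entire unless $\psi$ is principal and $n$ is a square. In that case its only pole is simple, at $w=1$, with residue $\varphi(q)/q$. Moreover
\[
\mathcal D_n(w,\psi)=n^{1/2-w}\gamma(w)\mathcal D_n(1-w,\overline\psi),
\]
where $\gamma$ depends only on $\psi$ and $n\bmod q$, is holomorphic for $\re w<1$, and is polynomially bounded in $q(1+|w|)$ on any strip $-A\le\re w\le\frac12$.
\end{lemma}
\begin{proof}
Write $n=n_0m^2$ with $n_0$ squarefree, and put $x_p=\psi(p)p^{-w}$. By \eqref{eq:gauss},
\begin{equation}\label{eq:Deuler}
\mathcal D_n(w,\psi)=L\big(w,\psi\leg{n_0}{\cdot}\big)P(w,\psi),\quad
P(w,\psi)=\prod_{p^a\|m}\Big((px_p^2)^a+\big(1-\leg{n_0}{p}x_p\big)\sum_{0\le j<a}(px_p^2)^j\Big).
\end{equation}
Each factor equals $1$ when $x_p=1/p$ and $n_0=1$, which gives the residue. Also $P(w,\psi)=\psi(m)^2m^{1-2w}P(1-w,\overline\psi)$.

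Let $\psi^*\bmod q^*$ be the primitive character inducing $\psi\chi_{-4}^{(n-1)/2}$. Then $\psi\leg{n_0}{\cdot}$ is induced by the primitive character $\psi^*\leg{\cdot}{n_0}$, of conductor $q^*n_0$ and Gauss sum $\psi^*(n_0)\leg{q^*}{n_0}\tau(\psi^*)\epsilon_{n_0}\sqrt{n_0}$. The parity of this character, its values at primes dividing $q$, and the number $\psi(m)^2\psi^*(n_0)\leg{q^*}{n_0}\epsilon_{n_0}$ depend on $n$ only modulo $q$. Now apply the functional equation of Dirichlet $L$-functions.
\end{proof}

\subsection{Symmetric square $L$-functions}
We use $k^{-\eps}\ll L(1,\sym f)\ll k^\eps$ freely \cite{HL}, together with two results of \cite{BKY}. By \cite[Theorem 1.4]{BKY},
\begin{equation}\label{eq:column}
\sum_{f\in B_{2k}}p_f(g)\ll k^\eps\qquad\text{for every }g\in B_{k+1}.
\end{equation}
By \cite[Lemma 6.1]{BKY}, which rests on the density theorem of \cite{LW}, for each $\eta>0$ there is a $\delta_0>0$ such that
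\begin{equation}\label{eq:short}
L(1,\sym g)=\sum_{r,l\ge1}\frac{\lambda_g(r^2)}{rl^2}\exp(-rl^2/k^\eta)+O(k^{-\delta_0})
\end{equation}
for all but $O(k^\eta)$ forms $g\in B_{k+1}$.

\section{Summation formulas}
Here we state our two main tools. They are proved in Sections \ref{sec:exact} and \ref{sec:mean}.

\subsection{Summing over $g$}
For $D\equiv0,3\pmod4$ and $j\in\mz$ put
\begin{equation}\label{eq:br}
b_r(D,j)=\frac1r\sum_{\substack{\rho\bmod 2r\\ \rho\equiv D\,(2)}}e\Big(\frac{j\rho}{2r}\Big)\sum_{a\mid(\frac{D+\rho^2}4,\,r\rho,\,r^2)}\sqrt{\frac ar}\ b\Big(\frac{Dr^2}{a^2}\Big).
\end{equation}
Define
\[
\mathcal K(x)=\frac{\pi}{\Gamma(\kappa)}\int_0^\infty e^{-y-\pi^2x/4y}y^{\kappa-2}dy.
\]
In any fixed vertical strip with $\re w>0$, its Mellin transform satisfies
\begin{equation}\label{eq:Kmellin}
\widetilde{\mathcal K}(w)=\pi\Big(\frac4{\pi^2}\Big)^w\Gamma(w)\frac{\Gamma(\kappa-1+w)}{\Gamma(\kappa)}\ll k^{\re w-1}|\Gamma(w)|.
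\end{equation}

\begin{theorem}\label{thm:exact}
For $t>0$ let
\[
\Theta_f(t)=\tfrac12\varrho_f(r)+\sum_{j\ge1}\sum_Db(D)b_r(D,j)\mathcal K(tDj^2/r^2).
\]
Then $\Theta_f(1)=M_f(r)$ and $\Theta_f(1/t)=t\,\Theta_f(t)$.
\end{theorem}

\subsection{Summing over $f$ and the weight}
From now on $K$ is large and $C$ denotes an absolute constant, not always the same. For numbers $x_f$ we write
\[
\|x_f\|^2=\sum_{\substack{|k-K|\le K^{1/3}\\ k\text{ odd}}}\ \sum_{f\in B_{2k}}|x_f|^2 .
\]

\begin{theorem}\label{thm:mean}
Let $8|q$, let $n_1,d_1$ be integers with $d_1$ odd, and let $N,Q\ge1$. Let $\Omega$ be smooth and supported in $[\frac12,2]^2$, with all derivatives of order at most $20$ bounded by $1$. Then
\[
S_f=\sum_{n\equiv n_1\,(q)}\ \sum_{d\equiv d_1\,(q)}\frac{\lambda_f(n)G_d(n)}{Q\sqrt n}\,\Omega\Big(\frac nN,\frac dQ\Big)
\]
satisfies
\[
\|S_f\|\ll q^CK^{2/3+\eps}\Big(1+\frac N{K^2}+\frac{Q^2}N\Big)^2 .
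\]
\end{theorem}

\section{Asymptotic evaluation of the harmonic norm in mean square}
In this section we deduce Theorem \ref{thm:variance}. Fix a small $\eps>0$. The notation $A\preccurlyeq B$ means that $A\ll_\eps K^{C\eps}B$, up to a factor polynomial in $q$ and in the complex variables present. These variables stay in fixed vertical strips. Fix a smooth $V$ supported in $[\frac12,2]$ with $\sum_NV(n/N)=1$ for $n\geq 1$, where $N=1,2,4,\dots$.

\begin{lemma}\label{lem:D}
Let $8|q$ and $(n_1,q)=1$, and put $\mathcal D_n^*(w,\psi)=(w-1)\mathcal D_n(w,\psi)$. If $w=1$ or $\re w=\frac12+\eps$, then
\[
\Big\|\sum_{n\equiv n_1\,(q)}\lambda_f(n)n^{w/2-3/4}\mathcal D^*_n(w,\psi)\Big(\frac nN\Big)^{-s}V\Big(\frac nN\Big)\Big\|\preccurlyeq K^{2/3}\Big(1+\frac N{K^2}\Big)^3 .
\]
\end{lemma}
\begin{proof}
Integrate $n^{z/2-1/4}\mathcal D^*_n(z,\psi)e^{(z-w)^2}/(z-w)$ along $\re z=2$ and $\re z=-1$, and use Lemma \ref{lem:dseries} on the second line. This gives
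\[
n^{w/2-1/4}\mathcal D^*_n(w,\psi)=\sum_{d,l}\frac{G_d(n)}{dl}\Big(\psi(dl^2)\Omega_1\Big(\frac{dl^2}{\sqrt n}\Big)-\overline\psi(dl^2)\Omega_2\Big(\frac{dl^2}{\sqrt n}\Big)\Big),
\]
where
\[
\Omega_1(x)=\int_{(2)}x^{\frac12-z}\frac{z-1}{z-w}e^{(z-w)^2}\frac{dz}{2\pi i},\qquad
\Omega_2(x)=\int_{(-1)}x^{z-\frac12}\gamma(z)\frac{z-1}{z-w}e^{(z-w)^2}\frac{dz}{2\pi i}.
\]
For $x\le1$ move both lines to $\re z=\frac12$. The only pole crossed is at $z=w$ in $\Omega_1$, and it is absent when $w=1$. For $x>1$ move the lines to $\re z=6$ and $\re z=-5$. Thus $x^j\Omega_i^{(j)}(x)\preccurlyeq x^{-\eps}(1+x)^{-5}$ for $j\le20$.

Split $d$ dyadically and into classes modulo $q$. By Theorem \ref{thm:mean}, the norm in question is
\[
\preccurlyeq K^{2/3}N^\eps\sum_{Q\text{ dyadic}}\sum_{l\ge1}\frac1l\Big(1+\frac{Ql^2}{\sqrt N}\Big)^{-5}\Big(1+\frac N{K^2}+\frac{Q^2}N\Big)^2\preccurlyeq K^{2/3}\Big(1+\frac N{K^2}\Big)^3.\qedhere
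\]
\end{proof}

The case $w=1$ contains the following estimate. At the central point it is essentially due to Lam \cite{La}.

\begin{corollary}\label{cor:sym}
For $\re s=\frac12$ we have $\|L(s,\sym f)\|\preccurlyeq K^{2/3}$.
\end{corollary}
\begin{proof}
Take $q=8$, $n_1=1$, $w=1$ and $\psi$ principal. For any $z$ in a fixed vertical strip we get
\[
\Big\|\sum_{m\text{ odd}}\lambda_f(m^2)m^{-1/2}(m^2/N)^{-z}V(m^2/N)\Big\|\preccurlyeq K^{2/3}(1+N/K^2)^3 .
\]
The approximate functional equation \cite[Theorem 5.3]{IK} bounds $|L(s,\sym f)|$ by a constant times $|\int_{(2)}L(s+z,\sym f)I_k(s,z)\,dz/z|$. Here $I_k(s,z)\ll(k(1+|s|)^2)^{\re z}$, with rapid decay in $z$. For $\re z\ge\eps$, the series for $L(s+z,\sym f)$ differs from $\sum_{m\text{ odd}}\lambda_f(m^2)m^{-s-z}$ by a bounded holomorphic factor. Insert the partition in $m^2$, and take $\re z=\eps$ if $N\le K^2$ and $\re z=8$ otherwise.
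\end{proof}

\begin{proposition}\label{prop:moment}
Let $8|q$, $\Delta|q$, $(d_1,q)=1$ and $\leg{-1}{d_1}\Delta<0$. There is a number $\mathcal R_f$, independent of $x$, such that for all $x\ge1/q$,
\[
\Big\|\sum_{d\equiv d_1\,(q)}\mathcal L(\tfrac12,d)\mathcal K(dx)-\frac{\mathcal R_f}{x}\Big\|\preccurlyeq K^{1/6}x^{-1/2-\eps}.
\]
\end{proposition}
\begin{proof}
Lemma \ref{lem:nseries} gives
\[
\mathcal L(\tfrac12,d)=2\int_{(2)}\mathcal L(\tfrac12+s,d)\Big(\frac{d|\Delta|}{2\pi}\Big)^s\frac{\Gamma(k+s)}{\Gamma(k)}e^{s^2}\frac{ds}{2\pi is}.
\]
For $n'|q^\infty$ and $d\equiv d_1\pmod q$ we have $G_d(n'n)=\leg{n'}{d_1}G_d(n)$. So we put
\[
A_f(s)=2\Big(\frac{|\Delta|}{2\pi}\Big)^s\frac{\Gamma(k+s)}{\Gamma(k)}e^{s^2}\sum_{n'|q^\infty}\frac{\lambda_f(n')\chi_\Delta(n')\leg{n'}{d_1}}{n'^{1/2+s}},
\]
which is holomorphic and $\preccurlyeq K^{\re s}|e^{s^2}|$ for $\re s\ge-\frac14$. By Mellin inversion, the sum over $d$ equals
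\[
\sum_{\psi\bmod q}\frac{\overline\psi(d_1)}{\varphi(q)}\int_{(2)}\int_{(2)}\frac{A_f(s)\widetilde{\mathcal K}(w+s)}{x^{w+s}L(2w,\psi^2)}\sum_{(n,q)=1}\frac{\lambda_f(n)\chi_\Delta(n)}{n^{1/2+s}}\mathcal D_n(w,\psi)\frac{dw\,ds}{(2\pi i)^2s}.
\]
Move $w$ to $\re w=\frac12+\eps$. The sum over $n$ stays absolutely convergent, by \eqref{eq:Deuler} and the convexity bound.

On the new line split $n$ dyadically and into classes modulo $q$, and move $s$ to $\re s=\sigma>0$ in each piece. By \eqref{eq:Kmellin}, Lemma \ref{lem:D} and Minkowski's inequality, the piece $n\asymp N$ has norm
\[
\preccurlyeq K^{-1/2}(K^2/N)^\sigma x^{-1/2-\eps-\sigma}K^{2/3}(1+N/K^2)^3 .
\]
Take $\sigma=\eps$ for $N\le K^2$ and $\sigma=4$ otherwise. Since $x\ge1/q$, the total is acceptable.

The pole at $w=1$ contributes
\[
\frac1{q\,\zeta^{(q)}(2)}\int_{(2)}\frac{A_f(s)\widetilde{\mathcal K}(1+s)}{x^{1+s}}\,\frac{L^{(q)}(1+2s,\sym f)}{\zeta^{(q)}(2+4s)}\frac{ds}{2\pi is},
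\]
where the superscript removes the Euler factors at $p|q$. Move $s$ to $\re s=-\frac14$. The residue at $s=0$ has the form $\mathcal R_f/x$. By Corollary \ref{cor:sym} and the bound $1/\zeta(1+it)\ll\log(2+|t|)$, the remaining integral has norm $\preccurlyeq K^{-1/2}K^{2/3}x^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Let $q=8r^2$. In Theorem \ref{thm:exact} write $D=D_1D_2$ with $D_1|q^\infty$ and $(D_2,q)=1$. Fix $j$, $D_1$ and the class of $D_2$ modulo $q$. Write $-\leg{-1}{D_2}D_1=\Delta m_1^2$ with $\Delta$ fundamental or $1$, so that $\Delta|q$. Write $D_2=d_0m^2$ with $d_0$ squarefree. Then $D=D_0(m_1m)^2$, with $D_0$ as in Lemma \ref{lem:nseries}.

If $a$ occurs in \eqref{eq:br}, then $-Dr^2/a^2$ is a discriminant. Hence $m_1r/a$ is an integer, and \eqref{eq:KZ} gives
\[
b(D)b(Dr^2/a^2)=b(D_0)^2U(m)^2\cdot U(m_1)U(m_1r/a).
\]
The last two factors and the conditions on $a$ depend on $D_2$ only modulo $q$. By \eqref{eq:KZ} and Lemma \ref{lem:nseries} we therefore have
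\[
b(D)b_r(D,j)=C_f(j,D_1,D_2\bmod q)\sum_{dl^2=D_2}\mathcal L(\tfrac12,d),\qquad C_f\preccurlyeq D_1^{1/4}.
\]

Let $t\in\{\frac12,1,2\}$. Apply Proposition \ref{prop:moment} with $x=tD_1l^2j^2/r^2$, and sum over $j$, $l$, $D_1$ and the class of $d$. These sums converge absolutely, so
\[
\Theta_f(t)=\tfrac12\varrho_f(r)+\frac{\mathcal M_f}t+\mathcal E_f(t),\qquad\|\mathcal E_f(t)\|\preccurlyeq K^{1/6},
\]
with $\mathcal M_f$ independent of $t$. We need not compute $\mathcal M_f$, because the relation $\Theta_f(\frac12)=2\Theta_f(2)$ gives $\mathcal M_f=\frac12\varrho_f(r)+2\mathcal E_f(2)-\mathcal E_f(\frac12)$. Hence
\[
M_f(r)-\varrho_f(r)=\mathcal E_f(1)+2\mathcal E_f(2)-\mathcal E_f(\tfrac12).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We restore the factor $L(1,\sym g)$ in the manner of \cite{LY,BKY}. Fix a small $\eta>0$. Let $Y_f$ be the sum of $p_f(g)$ over those $g$ for which \eqref{eq:short} fails, and let
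\[
X_f=\sum_{r\ge1}|M_f(r)-\varrho_f(r)|\exp(-r/(2K)^\eta).
\]
Theorem \ref{thm:variance} gives $\|X_f\|^2\ll K^{1/3+C\eta}$. By \eqref{eq:column}, the sum of $Y_f$ over our family is $O(K^{1/3+2\eta})$. Also $0\le Y_f\le M_f(1)\ll1+X_f$, so $Y_f^2\ll Y_f+X_f^2$. Thus $Z_f=X_f+K^\eta Y_f$ satisfies $\|Z_f\|^2\ll K^{1/3+C\eta}$.

For every $g$, both sides of \eqref{eq:short} are $O(K^\eta)$. Since $p_f(g)\ge0$, it follows that
\[
\sum_gp_f(g)L(1,\sym g)=\sum_{r,l}\frac{\varrho_f(r)}{rl^2}\exp(-rl^2/k^\eta)+O(K^{-\delta_0}+Z_f).
\]
As $\varrho_f(r)\ll r^{-2/5}$, removing the exponential costs $O(K^{-\eta/3})$. The complete sum is
\[
\frac{\zeta(2)^2}{\zeta(4)}L(\tfrac32,f)=\tfrac52L(\tfrac32,f).
\]
Put $2\delta=\min(\delta_0,\eta/3)$. By \eqref{eq:N},
\[
N(F_f)=2+O(K^{-2\delta}+Z_f).
\]
For $(k,f)\in\mathcal X$ and large $K$ this forces $Z_f\gg K^{-\delta}$, so $1+N(F_f)^2\ll K^{2\delta}Z_f^2$. We sum this bound and take $\eta$ small in terms of $\eps$. \qed

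\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
Let $m=r^2$. Consider the Jacobi cusp forms $\phi'=r^{-k}\phi|V_m$ and $\phi''(\tau,z)=\phi(\tau,rz)$ of index $m$, with components $h'_\nu$ and $h''_\nu$. The function
\[
\mathcal J(\tau;\alpha,\beta)=v^{k+1}e^{-4\pi m\alpha^2v}\phi'(\tau,\alpha\tau+\beta)\overline{\phi''(\tau,\alpha\tau+\beta)}
\]
has period $1$ in $\alpha$ and in $\beta$, and $\mathcal J(\gamma\tau;(\alpha,\beta))=\mathcal J(\tau;(\alpha,\beta)\gamma)$ for $\gamma\in\Gamma$. At $z=0$ the operator $V_m$ becomes the usual Hecke operator. So \eqref{eq:ichino} gives
\[
\int_{\Gamma\backslash\mh}\mathcal J(\tau;0,0)\,d\mu=M_f(r).
\]

In terms of components,
\[
\mathcal J=v^{k+1}\sum_{\rho,\rho'}h'_\rho\overline{h''_{\rho'}}\,e\Big((\rho-\rho')\beta+m\tau\big(\alpha+\tfrac\rho{2m}\big)^2-m\overline\tau\big(\alpha+\tfrac{\rho'}{2m}\big)^2\Big).
\]
A Gaussian integral shows that the coefficient of $e(j\alpha+l\beta)$ is $\frac{v^\kappa}{2r}\mathcal A_\tau(j,l)e^{-\pi|l\tau-j|^2/4mv}$, where
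\[
\mathcal A_\tau(j,l)=\sum_{\nu\bmod 2m}h'_\nu(\tau)\overline{h''_{\nu-l}(\tau)}\,e\Big(\frac{j(2\nu-l)}{4m}\Big).
\]
This coefficient and the quantity $|l\tau-j|^2/v$ are both invariant under the simultaneous action of $\Gamma$ on $\tau$ and on the column vector $(j,l)^t$. We may therefore define
\[
\Theta(t)=\int_{\Gamma\backslash\mh}\frac{v^\kappa}{2r}\sum_{j,l\in\mz}\mathcal A_\tau(j,l)e^{-\pi t|l\tau-j|^2/4mv}d\mu,
\]
and then $\Theta(1)=M_f(r)$.

Summing first over $j$ and using $h'_{-\nu}=h'_\nu$, we find
\[
\frac1{4m}\sum_{j,l\bmod4m}\mathcal A_\tau(j,l)\,e\Big(\frac{jl'-j'l}{4m}\Big)=\mathcal A_\tau(j',l').
\]
The quadratic form $|l\tau-j|^2/v$ has determinant $1$. Poisson summation in $(j,l)$ now gives $\Theta(1/t)=t\,\Theta(t)$.

It remains to show that $\Theta=\Theta_f$. Since $v^\kappa\mathcal A_\tau$ is bounded, the terms with $(j,l)\ne(0,0)$ unfold to the absolutely convergent expression
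\[
\sum_{j\ne0}\int_0^\infty\int_0^1\frac{\mathcal A_\tau(j,0)}{2r}\,e^{-\pi tj^2/4mv}v^{\kappa-2}du\,dv .
\]
Now $h''_\nu=0$ unless $\nu=r\rho$, and $h''_{r\rho}=h_\rho$. The formula for the coefficients of $\phi|V_m$ gives
\[
\int_0^1\frac{\mathcal A_\tau(j,0)}{2r}du=\frac{\pi^\kappa}{2\Gamma(\kappa)}\sum_Db(D)b_r(D,j)D^{\kappa-1}e^{-\pi Dv}.
\]
As $b_r(D,j)$ is even in $j$, the substitution $y=\pi Dv$ produces the double sum in $\Theta_f$.

The term $(j,l)=(0,0)$ equals $\frac12\varrho_f(r)$, provided that
\begin{equation}\label{eq:hecke}
b_r(D,0)=\varrho_f(r)b(D).
\end{equation}
To prove this, recall from \cite[\S\S4--5]{EZ} that $\phi$ has eigenvalue $\lambda_f(a)a^{k-1/2}$ under
\[
\phi|T_a=a^{k-3}\sum_M\ \sum_{X\in(\mz/a\mz)^2}\phi|(a^{-1}M)|X.
\]
Here $M$ runs modulo $\Gamma$ over integral matrices of determinant $a^2$ whose entries have square greatest common divisor. Consider the same double sum with $a=r$, but over all $M$ of determinant $r^2$. We evaluate it in two ways.

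First, the sum over $M$ is $r\phi'(\tau,z/r)$. Summing over $X$ then gives the form of index $1$ with normalized coefficients $r^3b_r(D,0)$. Second, each $M$ is uniquely $lM'$, with $l$ squarefree and $M'$ occurring in $T_{r/l}$. So the double sum is
\[
\sum_{al=r}\mu^2(l)\,l^2a^{5/2}\lambda_f(a)\,\phi=r^3\varrho_f(r)\phi.
\]
This proves \eqref{eq:hecke}. \qed

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}
Put $H=K^{1/3}$, $T=K/H$ and $G=SL_2(\mr)$. In this section $g$ and $h$ denote elements of $G$, and
\[
\mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\overline{\mathbf n}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
\mathbf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
In the coordinates $g=\mathbf a(y)\overline{\mathbf n}(u)\mathbf n(s)$, Haar measure is $y^{-1}dy\,du\,ds$.

\subsection{The test vector}
The representations $\pi_f\subset L^2(\Gamma\backslash G)$ generated by the various $f$ are mutually orthogonal. We use the Kirillov model. For each $W\in C_c^\infty(0,\infty)$ there is a smooth vector $\Phi_W\in\pi_f$ with
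\[
\Phi_W(\mathbf n(x)\mathbf a(y))=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}W(ny)e(nx),\qquad
\int_{\Gamma\backslash G}|\Phi_W|^2\asymp L(1,\sym f)\int_0^\infty|W(y)|^2\frac{dy}y .
\]
The generator $X$ of $\mathbf n$ acts on $W$ as multiplication by $2\pi iy$. The Casimir eigenvalue is $k(k-1)$, so the generator of $\overline{\mathbf n}$ acts as
\[
Y=(2\pi iy)^{-1}\big(k(k-1)-y^2\partial_y^2\big).
\]

Fix $W_0\in C_c^\infty(-1,1)$ with $\int W_0=1$ and $\int tW_0=\int t^2W_0=0$. We choose
\[
W(y)=(1+t/T)W_0(t),\qquad\text{where } 2\pi y=K+Ht.
\]
By Taylor's theorem,
\[
T\int_0^\infty W(ny)\,\Omega\Big(\frac K{2\pi Ny},\frac dQ\Big)\frac{dy}y
=\int W_0(t)\,\Omega\Big(\frac{n/N}{1+t/T},\frac dQ\Big)dt=\Omega\Big(\frac nN,\frac dQ\Big)+O(K^{-2}).
\]
The error is supported on $n\asymp N$, $d\asymp Q$. It changes $S_f$ by $O(K^{-2}Q\sqrt N\log2N)$. This is acceptable, because there are $O(K^{4/3})$ forms and $K^{-2}Q\sqrt N=(N/K^2)(Q^2/N)^{1/2}$.

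We detect $n\equiv n_1\pmod q$ by additive characters, and note that $\epsilon_d$ is constant for $d\equiv d_1\pmod q$. It then suffices to bound, for each $a\bmod q$,
\begin{equation}\label{eq:Sprime}
S'_f=\frac TQ\sum_{d\equiv d_1\,(q)}\ \sum_{x\bmod d}\epsilon_d\leg xd\int_0^\infty\Phi_W\big(\mathbf n(\tfrac aq+\tfrac xd)\mathbf a(y)\big)\,\Omega\Big(\frac K{2\pi Ny},\frac dQ\Big)\frac{dy}y .
\end{equation}

In the variable $t$ we have
\[
\frac{X-iK}H=it,\qquad \frac{Y+iK}H=i\,\frac{K^2+KHt-k(k-1)}{H(K+Ht)}+i\,\frac{K+Ht}{H^3}\,\partial_t^2 .
\]
Since $|k-K|\le H$ and $H^3=K$, the coefficients here are bounded on $[-1,1]$, together with each of their derivatives. For $\alpha,\beta\in\{0,1\}$ put
\[
\Phi_{\alpha\beta}=\Big(\frac{X-iK}H\Big)^{20\beta}\Big(\frac{Y+iK}H\Big)^{20\alpha}\Phi_W\in\pi_f.
\]
It follows that
\begin{equation}\label{eq:norm}
\int_{\Gamma\backslash G}|\Phi_{\alpha\beta}|^2\ll K^\eps/T .
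\end{equation}

There are fixed $A_0,A_1\in C_c^{18}(-1,1)$ with $F(0)=\int(FA_0+F^{(20)}A_1)$ for every smooth $F$. Indeed, take $A_1$ to be $\max(x,0)^{19}/19!$ times a cutoff equal to $1$ near $0$, and integrate by parts. Applying this once along $\overline{\mathbf n}$ and once along $\mathbf n$ gives the exact identity
\begin{equation}\label{eq:reproduce}
\Phi_W(g)=H^2\sum_{\alpha,\beta}\iint\Phi_{\alpha\beta}\big(g\overline{\mathbf n}(u)\mathbf n(s)\big)e^{iK(u-s)}A_\alpha(Hu)A_\beta(Hs)\,du\,ds .
\end{equation}
Inserted into \eqref{eq:Sprime}, it turns the integral over $y$ into an integral over $G$.

\subsection{The theta multiplier}
Next we factor $\epsilon_d\leg xd$. Let $\vartheta(z)=\sum_{n\in\mz} e(n^2z)$, so that $\vartheta(\gamma z)=j(\gamma,z)\vartheta(z)$ for $\gamma\in\Gamma_0(4)$. Let $\mathbf v=(c,c')$ be a primitive integer vector with $c\not\equiv2\pmod4$. Define $\vartheta_{\mathbf v}(z)$ to be the constant multiple of $(cz+c')^{-1/2}$ that is asymptotic to $\vartheta(z)$ at the cusp $-c'/c$. Then
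\[
\vartheta_{\mathbf v}(\gamma z)=j(\gamma,z)\vartheta_{\mathbf v\gamma}(z)\qquad(\gamma\in\Gamma_0(4)).
\]
We have $\vartheta_{(0,1)}=1$. For odd $d>0$, Poisson summation gives
\[
\vartheta_{(d,-x)}(z)=\epsilon_d\leg xd\big(-2i(dz-x)\big)^{-1/2}.
\]

Write $[(w_1,w_2)]=iw_1+w_2$ and $\sgn z=z/|z|$. Using principal square roots, put
\[
\sigma_1(\mathbf v,g)=\sgn\big(\vartheta_{\mathbf v}(gi)[\mathbf vg]^{1/2}\big),\qquad
\sigma_2(\mathbf v,g)=\sgn\big(\vartheta_{\mathbf v}(gi)(-i[\mathbf vg])^{1/2}\big).
\]
We use $\sigma_1$ only when the second entry of $\mathbf vg$ is positive, and $\sigma_2$ only when the first entry is. The numbers under the square roots then have positive real part. The following properties hold.
\begin{enumerate}
\item[(i)] $\sigma_i(\mathbf v,\gamma g)=\sgn(j(\gamma,gi))\,\sigma_i(\mathbf v\gamma,g)$ for $\gamma\in\Gamma_0(4)$.
\item[(ii)] $\overline{\sigma_1((0,1),g)}\,\sigma_2((d,-x),g)=\epsilon_d\leg xd$, because $d\cdot gi-x=[(d,-x)g]/[(0,1)g]$.
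\item[(iii)] $\sigma_i(\mathbf v,g)/\sigma_i(\mathbf v',g)$ is locally constant in $g$, because it is continuous and its square is constant.
\end{enumerate}

\subsection{Folding}
Let $g=\mathbf a(y)\overline{\mathbf n}(u)\mathbf n(s)$ with $|u|,|s|\le1/H$. Write $(0,1)g=\xi(x_1,1)$ and $(d,0)g=\eta(1,x_2)$. Then $\xi,\eta>0$, and with $\lambda=1-x_1x_2$ we have
\[
s=x_2,\qquad u=x_1/\lambda,\qquad y=(\xi\lambda)^{-2},\qquad d=\xi\eta\lambda .
\]
Fix $\alpha,\beta$. Through these relations, define a function of two real vectors by
\[
\Xi\big(\xi(x_1,1),\eta(1,x_2)\big)=e^{iK(u-s)}A_\alpha(Hu)A_\beta(Hs)\,\Omega\Big(\frac K{2\pi Ny},\frac dQ\Big)
\]
for $\xi,\eta>0$ and $|x_1|,|x_2|\le2/H$, and by $\Xi=0$ elsewhere. Let $\Gamma'=\Gamma(q^2)$ and
\[
P_{\alpha\beta}(g)=\sum_{\mathbf v_1,\mathbf v_2}\overline{\sigma_1(\mathbf v_1,g)}\,\sigma_2(\mathbf v_2,g)\,\Xi(\mathbf v_1g,\mathbf v_2g).
\]
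Here $\mathbf v_1\in(0,1)\Gamma'$, and $\mathbf v_2$ runs over primitive vectors with first entry $\equiv d_1\pmod q$. By (i), $P_{\alpha\beta}$ is $\Gamma'$-invariant. It depends on neither $f$ nor $k$.

The group $\Gamma'$ acts freely on the pairs that contribute. The orbits are represented by $((0,1),(d,-x))$ with $d>0$, $d\equiv d_1\pmod q$, $x\bmod dq^2$ and $(x,d)=1$. Since $\mathbf n(\frac aq)\Gamma'\mathbf n(-\frac aq)\subset\Gamma$, the functions $\Phi_{\alpha\beta}(\mathbf n(\frac aq)g)$ are $\Gamma'$-invariant, and they remain orthogonal as $f$ varies. Unfolding, and using (ii) and \eqref{eq:reproduce}, we obtain
\[
S'_f=\frac{TH^2}{q^2Q}\sum_{\alpha,\beta}\int_{\Gamma'\backslash G}\Phi_{\alpha\beta}\big(\mathbf n(\tfrac aq)g\big)P_{\alpha\beta}(g)\,dg .
\]
Bessel's inequality and \eqref{eq:norm} now give
\begin{equation}\label{eq:bessel}
\|S'_f\|^2\ll q^CK^\eps\,\frac{TH^4}{Q^2}\sum_{\alpha,\beta}\int_{\Gamma'\backslash G}|P_{\alpha\beta}|^2 .
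\end{equation}

It remains to separate the two vectors. Put
\[
L_1=\frac N{KH},\qquad L_2=\frac{Q^2K}{NH}.
\]
We have $K(u-x_1)=(Hx_1)^2(Hx_2)/\lambda$, again because $H^3=K$. Therefore
\[
\Xi=e^{iK(x_1-x_2)}\,\Xi_0\big(\xi/\sqrt{HL_1},\,Hx_1,\,\eta/\sqrt{HL_2},\,Hx_2\big),
\]
where $\Xi_0$ is bounded in $C^{18}$ and supported in a fixed compact subset of $(\mr_{>0}\times\mr)^2$. Expand $\Xi_0$ in a Fourier series and multiply by fixed cutoffs. This writes $P_{\alpha\beta}$ as a linear combination, with coefficients of bounded $\ell^1$ norm, of products $E_1E_2$, where
\begin{align*}
E_1(g)&=\sum_{\mathbf v_1}\overline{\sigma_1(\mathbf v_1,g)}\,e^{iKx_1}\Psi_1\big(\xi/\sqrt{HL_1},Hx_1\big),&\mathbf v_1g&=\xi(x_1,1),\\
E_2(g)&=\sum_{\mathbf v_2}\sigma_2(\mathbf v_2,g)\,e^{-iKx_2}\Psi_2\big(\eta/\sqrt{HL_2},Hx_2\big),&\mathbf v_2g&=\eta(1,x_2).
\end{align*}
The $\Psi_i$ are bounded in $C^4$ and supported in a fixed compact subset of $\mr_{>0}\times\mr$. By (i), each $|E_i|$ is $\Gamma'$-invariant.

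\begin{lemma}\label{lem:L4}
We have
\[
\int_{\Gamma'\backslash G}|E_1E_2|^2\ll q^6L_1L_2(1+L_1/T)(1+L_2/T)\log K .
\]
\end{lemma}

Note that $L_1L_2=Q^2/H^2$, $L_1/T=N/K^2$, $L_2/T=Q^2/N$ and $TH^2=K^{4/3}$. So Theorem \ref{thm:mean} follows from this lemma and \eqref{eq:bessel}.

\begin{proof}
Suppose first that $L_1,L_2\ge1$. By Cauchy's inequality it suffices to show that
\begin{equation}\label{eq:L4}
\int_{\Gamma'\backslash G}|E_i|^4\ll q^6L_i^2(1+L_i/T)^2\log K .
\end{equation}
We treat $i=2$ and write $L=L_2$. For $i=1$, interchange the two coordinates and replace $\mathbf a(H)$ below by $\mathbf a(1/H)$.

Fix $g$. We average $|E_2(gh\,\mathbf a(H))|^4$ over $h$ against a fixed smooth bump, supported in a sufficiently small connected neighborhood of the identity. The vectors that occur satisfy $\mathbf vg=\eta(1,x)$ with $\eta\asymp\sqrt L$ and $x\ll1$. Any two of them have determinant at least $1$ in absolute value, so their slopes $x$ are $\gg1/L$ apart. By (iii), apart from a unimodular factor common to all $\mathbf v$, the term with slope $x$ is $e^{-iTh(x)}$ times a function of $h$ bounded in $C^4$. Here
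\[
h(x)=\frac{h_{12}+h_{22}x}{h_{11}+h_{21}x}.
\]

On expanding the fourth power, four slopes $x_1,\dots,x_4$ produce the phase $-T\mathcal P(h)$, where $\mathcal P(h)=h(x_1)+h(x_2)-h(x_3)-h(x_4)$. Put
\[
\Lambda=|x_1+x_2-x_3-x_4|+|(x_1-x_3)(x_2-x_3)|.
\]
For any $F$ bounded in $C^2$ we have $F(x_1)+F(x_2)-F(x_3)-F(x_4)\ll\Lambda$. Hence every derivative of $\mathcal P$ is $O(\Lambda)$. At the identity, the derivatives of $-\mathcal P$ along $\mathbf a$ and $\overline{\mathbf n}$ are $x_1+x_2-x_3-x_4$ and
\[
x_1^2+x_2^2-x_3^2-x_4^2=-2(x_1-x_3)(x_2-x_3)+O(|x_1+x_2-x_3-x_4|).
\]
So the derivative in one of these two directions is $\gg\Lambda$ in absolute value throughout the neighborhood. Four integrations by parts bound the contribution of the quadruple by $(1+T\Lambda)^{-4}$.

We now sum over the slopes, using their spacing. The sum over $x_4$ is
\[
\ll(1+L/T)\big(1+T|x_1-x_3||x_2-x_3|\big)^{-2}.
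\]
Summing the last factor over $x_2$ gives $O\big(1+L\min(1,(T|x_1-x_3|)^{-1})\big)$. Summing this over $x_1$ gives $O(L(1+L/T)\log K)$. Finally, there are $O(L)$ choices of $x_3$. Thus the average over $h$ is $O(L^2(1+L/T)^2\log K)$, uniformly in $g$. Integrating over $\Gamma'\backslash G$, which has volume $O(q^6)$, proves \eqref{eq:L4}.

Now suppose $L_2<1$. (The case $L_1<1$ is symmetric.) Let $\nu_i(g)$ count the $\mathbf v_i$ that contribute to $E_i(g\mathbf a(y))$ for some $y\in[1,2]$. The determinant argument shows that $\nu_2(g)\ll1$. Hence $|E_2(g\mathbf a(y))|^2\ll\nu_2(g)$ for these $y$.

The terms of $E_1(g\mathbf a(y))$ oscillate like $e^{iKx_1y}$, and the frequencies $Kx_1$ are $\gg T/L_1$ apart. By (iii) and two integrations by parts, a smooth average of $|E_1(g\mathbf a(y))|^2$ over $y\in[1,2]$ is $O(\nu_1(g)(1+L_1/T))$. Therefore
\[
\int_{\Gamma'\backslash G}|E_1E_2|^2\ll(1+L_1/T)\int_{\Gamma'\backslash G}\nu_1\nu_2 .
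\]
We unfold the last integral as before. There are $O(q^2Q^2)$ orbits of pairs, and each contributes a region of $G$ of measure $O(H^{-2})$. The integral is therefore $O(q^2L_1L_2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}
Let $\theta_\nu(\tau)=\sum_{\rho\equiv\nu\,(2)}e(\rho^2\tau/4)$, and let $\mathcal F$ be the standard fundamental domain. By \eqref{eq:ichino},
\[
M_f(1)=\int_{\mathcal F}|h_0\theta_0+h_1\theta_1|^2v^{\kappa+1/2}d\mu.
\]
The vectors $\mathbf h_f=(h_0,h_1)^t$ form an orthonormal basis of the cusp forms of weight $\kappa$ for a unitary multiplier system on $\Gamma$ \cite[\S5]{EZ}. The Bergman kernel of this space gives
\[
v^\kappa\sum_f\mathbf h_f(\tau)\mathbf h_f(\tau)^*=\frac{\kappa-1}{4\pi}\sum_{\gamma\in\Gamma/\pm1}U_\gamma(\tau)\cosh\big(\tfrac12\mathrm{dist}(\tau,\gamma\tau)\big)^{-\kappa},
\]
with unitary matrices $U_\gamma(\tau)$.

Consider first the $\gamma$ that are not translations. On $\mathcal F$, the sum of $\cosh(\frac12\mathrm{dist}(\tau,\gamma\tau))^{-4}$ over these $\gamma$ is bounded. Also $\mathrm{dist}(\tau,\gamma\tau)\gg\min(1,R)$, where $R$ is the distance from $\tau$ to the nearest elliptic point. These terms therefore contribute
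\[
\ll k\int_{\mathcal F}v^{1/2}e^{-ck\min(1,R^2)}d\mu\ll1
\]
to $\sum_fM_f(1)$, for some absolute $c>0$.

The translations give a diagonal matrix. By the Lipschitz formula, its entries for $\nu=0,1$ are
\[
\beta_\nu(v)=\frac{\kappa-1}{4\pi}\sum_{n\in\mz}e\Big(\frac{n\nu}4\Big)\Big(\frac{2iv}{2iv+n}\Big)^\kappa=\frac v{\Gamma(\kappa-1)}\sum_{\substack{D>0\\ D\equiv-\nu\,(4)}}(\pi Dv)^{\kappa-1}e^{-\pi Dv}.
\]
Poisson summation gives $v^{1/2}(|\theta_0|^2+|\theta_1|^2)=\sum_{j,l}e^{-\pi|l\tau-j|^2/v}$. By unfolding, the integral of this function over $\mathcal F$ is $\frac\pi3+\frac2\pi\zeta(2)=\frac{2\pi}3$. So the term $n=0$ contributes $(\kappa-1)/6=|B_{2k}|+O(1)$.

For $v\le k^{1/4}$ the terms with $n\ne0$ sum to $O(v^2k^{-10})$. For $v>k^{1/4}$ we may replace $(\theta_0,\theta_1)$ by $(1,0)$ with a negligible error. Hence
\[
\sum_f\big(M_f(1)-1\big)=\int_0^\infty\Big(\beta_0(v)-\frac{\kappa-1}{4\pi}\Big)v^{-3/2}dv+O(1).
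\]
For $\re s>1$ we have
\[
\int_0^\infty\beta_0(v)v^{s-2}dv=\frac{\Gamma(\kappa-1+s)}{\Gamma(\kappa-1)}\,\frac{\zeta(s)}{(4\pi)^s}.
\]
Subtracting the constant $\frac{\kappa-1}{4\pi}$ from $\beta_0$ gives the continuation of this Mellin transform to $0<\re s<1$. Setting $s=\frac12$ and applying Stirling's formula completes the proof. \qed

\begin{thebibliography}{BKY}
\bibitem[A+]{A+} A. Adve, J. Bonifacio, P. Kravchuk, D. Maz\'a\v c, S. Pal, A. Radcliffe, G. Rogelberg, \emph{Weyl bound for trilinear periods via conformal bootstrap}, arXiv:2508.20576.
\bibitem[AD]{AD} P. Anamby, S. Das, \emph{Bounds for the Petersson norms of the pullbacks of Saito-Kurokawa lifts}, J. Number Theory 191 (2018).
\bibitem[BR]{BR} J. Bernstein, A. Reznikov, \emph{Subconvexity bounds for triple $L$-functions and representation theory}, Ann. of Math. 172 (2010).
\bibitem[BJN]{BJN} V. Blomer, S. Jana, P. Nelson, \emph{The Weyl bound for triple product $L$-functions}, Duke Math. J. 172 (2023).
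\bibitem[BKY]{BKY} V. Blomer, R. Khan, M. Young, \emph{Distribution of mass of holomorphic cusp forms}, Duke Math. J. 162 (2013).
\bibitem[BFH]{BFH} D. Bump, S. Friedberg, J. Hoffstein, \emph{Eisenstein series on the metaplectic group and nonvanishing theorems for automorphic $L$-functions and their derivatives}, Ann. of Math. 131 (1990).
\bibitem[EZ]{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem[Fe]{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973).
\bibitem[HL]{HL} J. Hoffstein, P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. 140 (1994).
\bibitem[Ic]{Ic} A. Ichino, \emph{Pullbacks of Saito-Kurokawa lifts}, Invent. Math. 162 (2005).
\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[KZ]{KZ} W. Kohnen, D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981).
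\bibitem[La]{La} J. W. C. Lam, \emph{The second moment of the central values of the symmetric square $L$-functions}, Ramanujan J. 38 (2015).
\bibitem[LW]{LW} Y.-K. Lau, J. Wu, \emph{A density theorem on automorphic $L$-functions and some applications}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem[LR]{LR} S. Lester, M. Radziwi\l\l, \emph{Quantum unique ergodicity for half-integral weight automorphic forms}, Duke Math. J. 169 (2020).
\bibitem[LY]{LY} S.-C. Liu, M. Young, \emph{Growth and nonvanishing of restricted Siegel modular forms arising as Saito-Kurokawa lifts}, Amer. J. Math. 136 (2014); numbering as in arXiv:1108.0723.
\bibitem[Ne]{Ne} P. Nelson, \emph{The spectral decomposition of $|\theta|^2$}, Math. Z. 298 (2021).
\bibitem[NV]{NV} P. Nelson, A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).
\bibitem[So]{So} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000).
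\bibitem[Su]{Su} E. Suvitie, \emph{On inner products involving holomorphic cusp forms and Maass forms}, \v Siauliai Math. Semin. 3 (2008).
\end{thebibliography}
\end{document}
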